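\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\DD{{\mathbb D}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cX{{\mathcal X}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\title[Matrix Schr\"odinger operators with trivial monodromy]
{Matrix valued Schr\"odinger operators with trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify the Schr\"odinger operators with a rational $N\times N$
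matrix potential and trivial monodromy, with no restriction on the
poles or on the growth at infinity. Those with a given polynomial
part $U_0$ correspond bijectively to the equilibria of the spin
Calogero--Moser system in the external field $U_0$. We deduce the
matrix version of Oblomkov's theorem: if the potential is
$\omega^2z^2I+O(1)$, the operator is a Darboux transform of a matrix
harmonic oscillator, and we give the intertwining operator. We also
show that this fails for anisotropic oscillators.
\end{abstract}

\maketitle

\section{Introduction}

Many exactly solvable Schr\"odinger operators can be recognized by the
behavior of their eigenfunctions in the complex domain. An operator
$$L=-\partial^2+U(z),\qquad \partial=\frac{d}{dz},$$
has \emph{trivial monodromy} if all the solutions of
$L\psi=\lambda\psi$ are single valued, for every $\lambda\in\CC$.
Potentials with this property appear in the bispectral problem
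\cite{DG}, in the study of Huygens' principle \cite{CFV} and in the
theory of exceptional orthogonal polynomials \cite{GGM}. Their
classification is a basic problem in the theory of integrable systems;
see the introduction of \cite{FV}.

For scalar potentials the subject starts with Duistermaat and
Gr\"unbaum \cite{DG}. They found the local conditions at a pole, and
proved that the rational potentials which satisfy them and vanish at
infinity are Darboux transforms of $U=0$. Oblomkov \cite{O} settled
the case of quadratic growth. We quote his result in the form given in
\cite{FV}.

\begin{thm}\label{oblomkov}
Let $U=z^2+u$, where $u$ is a scalar rational function vanishing at
infinity. All the eigenfunctions of $L$ are meromorphic if and only if
$$u=-2\,\partial^2\log\operatorname{Wr}(h_{k_1},\dots,h_{k_l}),
\qquad k_1>\dots>k_l>0,\quad l\geq 0,$$
where $h_k$ is the $k$-th Hermite polynomial. Different sequences give
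different potentials, so these potentials are indexed by partitions.
\end{thm}

For faster growth the Darboux construction is no longer sufficient, as
Gibbons and Veselov \cite{GiV} found for sextic potentials. Another
description goes back to \cite{AMM}: when the poles have multiplicity
one, they form an equilibrium of a Calogero--Moser system. Felder and
Veselov \cite{FV} used Theorem \ref{oblomkov} to identify all the
potentials in that theorem with the fixed points of a $\CC^\times$
action on the Calogero--Moser spaces of Wilson \cite{W1}.

Less is known when $U$ takes values in $M_N(\CC)$. Goncharenko and
Veselov \cite{GoV} assumed that the poles have order at most two. They
obtained the local conditions, and extended the theorem of Duistermaat
and Gr\"unbaum to potentials vanishing at infinity. In the matrix case
this assumption is a real restriction, since poles of order $N+1$ do
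occur. As far as we know, matrix potentials with poles of higher order
and matrix potentials which grow at infinity have not been classified.

In this paper we treat all rational matrix potentials. Let
$U_0=\sum_j C_jz^j$ be the polynomial part of $U$. In Corollary
\ref{rational} we prove that $L$ has trivial monodromy if and only if
\begin{equation}\label{potential}
U(z)=U_0(z)+2w(z-Q)^{-2}v,
\end{equation}
where $Q,Z,M\in M_n(\CC)$, $v:\CC^N\to\CC^n$ and $w:\CC^n\to\CC^N$
satisfy
\begin{equation}\label{polynomial}
\begin{gathered}
{[Q,Z]}=1-vw,\qquad [M,Q]=-2Z,\\
[M,Z]=-\sum_{i,j\geq0}Q^i\,vC_{i+j+1}w\,Q^j,\\
Mv=\sum_{j\geq0} Q^jvC_j,\qquad wM=\sum_{j\geq0} C_jwQ^j.
\end{gathered}
\end{equation}
The potential determines $n$, and it determines these matrices up to a
change of basis in $\CC^n$. The equations \eqref{polynomial} describe
the equilibria of the spin Calogero--Moser system of Gibbons and
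Hermsen \cite{GH} in the external field $U_0$, collisions included.

This classification follows from Theorem \ref{main}, where we only
assume that $U$ is holomorphic near a circle and that the monodromy
along this circle is trivial. In particular we make no hypothesis on
the singular points. In Theorem \ref{continuation} we prove that the
potential and the eigenfunctions are necessarily meromorphic inside
the circle. For $N=1$ this continuation theorem is due to Ishkin
\cite{I}.

We then consider the potentials $U=\omega^2z^2I+C+O(1/z)$, with $C$ an
arbitrary matrix. In Theorem \ref{darboux} we prove that trivial
monodromy is equivalent to being a Darboux transform of
$-\partial^2+\omega^2z^2+C$, up to an additive constant. For
$\omega\neq0$ this is the matrix version of Oblomkov's theorem. For
$\omega=0$ and $C=0$ it is the theorem of Goncharenko and Veselov,
without their hypothesis on the poles. Two features have no scalar
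counterpart. When eigenvalues of $C$ differ by multiples of
$2\omega\neq0$ the potentials come in continuous families (Proposition
\ref{families}), and the theorem is false if $\omega^2I$ is replaced
by a diagonal matrix with distinct entries (Proposition
\ref{anisotropic}).

Some of our tools come from earlier work. Section \ref{seccont} uses
the construction of Baker functions of Segal and Wilson \cite{SW}. The
use of an $L$-invariant space of functions with bounded poles is taken
from \cite{CFV}. Formula \eqref{K} for the wave operator is Wilson's
\cite{W1}, \cite{W2}, and the correspondence between solutions of
$[Q,Z]=1-vw$ and modules of differential operators is established in
\cite{BGK}. We give direct proofs of the facts of this kind that we
need.

\section{Meromorphic continuation of the eigenfunctions}\label{seccont}

Let $\DD$ be the open unit disc and let $\gamma$ be its boundary. We
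abbreviate
$$\oint f=\frac1{2\pi i}\int_\gamma f(z)\,dz.$$
Let $U$ be an $M_N(\CC)$-valued function, holomorphic in an annulus
containing $\gamma$. By an eigenfunction of $L=-\partial^2+U$ we mean
any $\CC^N$-valued solution of $L\psi=\lambda\psi$, for any
$\lambda\in\CC$. We say that $L$ has \emph{trivial monodromy along}
$\gamma$ if all its eigenfunctions are single valued in the annulus.

In this section we assume that $L$ has this property, and we show that
its eigenfunctions can only have poles in $\DD$.

\subsection{The space spanned by the eigenfunctions}

Let $H=L^2(\gamma,\CC^N)$, with respect to the normalized arc length
$dm$. We write $H=H_+\oplus H_-$, where $H_+$ is spanned by the
nonnegative powers of $z$ and $H_-$ by the negative ones, and we
denote the projections by $\Pi_\pm$. The bilinear form
$\langle f,g\rangle=\oint f^tg$ satisfies
$|\langle f,g\rangle|\leq\|f\|\,\|g\|$ and
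\begin{equation}\label{duality}
\|f\|=\sup\{|\langle g,f\rangle|: g\in H_+,\ \|g\|=1\}
\qquad\text{for } f\in H_-.
\end{equation}

Let $L^\vee=-\partial^2+U^t$. If $L^\vee\varphi=\mu\varphi$ and
$L\psi=\lambda\psi$, then
$$(\varphi'^{\,t}\psi-\varphi^t\psi')'=(\lambda-\mu)\varphi^t\psi .$$
For $\mu=\lambda$ this gives a nondegenerate pairing of the two spaces
of solutions which is invariant under analytic continuation. Hence
$L^\vee$ also has trivial monodromy along $\gamma$. For
$\mu\neq\lambda$ it gives $\langle\varphi,\psi\rangle=0$, and by
continuity in $\mu$ the same holds for $\mu=\lambda$. Thus the closed
subspaces $W$ and $W^\vee$ of $H$ spanned by the eigenfunctions of $L$
and of $L^\vee$ satisfy
\begin{equation}\label{orthogonal}
\langle W^\vee,W\rangle=0.
\end{equation}

\begin{lem}\label{volterra}
For $k\neq0$ the equation $L\psi=-k^2\psi$ has a matrix solution
$e^{kz}a(z,k)$, continuous in $(z,k)$, such that
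$$\|a(z,k)-I\|\leq\frac{c}{1+|k|},\qquad z\in\gamma,$$
with $c$ independent of $k$.
\end{lem}

\begin{proof}
The equation for $a$ is $a''+2ka'=Ua$. We take the solution with $a=I$
and $a'=0$ at $z_k=-\bar k/|k|$. It is single valued, and on each of
the two half circles from $z_k$ to $-z_k$ it satisfies
$$a(z,k)=I+\int_{z_k}^z\frac{1-e^{-2k(z-y)}}{2k}\,U(y)a(y,k)\,dy.$$
The function $\operatorname{Re}(kz)$ increases along both half
circles. Therefore the modulus of the scalar kernel is at most
$\min(2,1/|k|)\leq 3/(1+|k|)$, and the estimate follows from
Gronwall's inequality.
\end{proof}

\begin{lem}\label{parametrix}
For $k\neq0$ there is a bounded operator $E_k:H_+\to H$ such that
$(1+E_k)H_+\subset e^{-kz}W$, and $\|E_k\|\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $g=\sum g_jz^j$ be a $\CC^N$-valued polynomial. For $t\geq0$,
$t\neq|k|$, we put
$$G_t(z)=\int_\gamma e^{-t(1-z\bar y)}\,a(z,k+t\bar y)\,g(y)\,dm(y).$$
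For each $y$ the integrand is $e^{-kz}$ times an eigenfunction of $L$,
so $G_t\in e^{-kz}W$. Writing $a=I+(a-I)$ we obtain
\begin{equation}\label{Gt}
G_t=e^{-t}\sum_j\frac{t^j}{j!}\,g_jz^j+E_{k,t}\,g,
\end{equation}
where $E_{k,t}$ is an integral operator on $\gamma$. By Lemma
\ref{volterra} the norm of its kernel is at most
$$\frac{c\,e^{-t(1-\cos\theta)}}{1+\bigl|t-|k|\bigr|},
\qquad\text{where } z\bar y=e^{i\theta}.$$
The mean of $e^{-t(1-\cos\theta)}$ over $\theta$ is
$O((1+t)^{-1/2})$, so Young's inequality gives
$$\int_0^\infty\|E_{k,t}\|\,dt\leq
c'\int_0^\infty\frac{dt}{(1+t)^{1/2}\bigl(1+\bigl|t-|k|\bigr|\bigr)}.$$
The last integral is finite, and it is $O(|k|^{-1/2}\log|k|)$ for
large $k$. We define $E_k=\int_0^\infty E_{k,t}\,dt$. Integrating
\eqref{Gt} in $t$ we get $g+E_kg\in e^{-kz}W$. The lemma follows
because the polynomials are dense in $H_+$.
\end{proof}

\begin{prop}\label{baker}
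There exist a monic scalar polynomial $p$, of some degree $m\geq 0$,
and matrices $T_0,\dots,T_{m-1}$ with columns in $H_-$, such that the
columns of
$$e^{kz}\Bigl(p(k)I+\sum_{j<m}T_j(z)k^j\Bigr)$$
belong to $W$ for all $k\in\CC$.
\end{prop}

\begin{proof}
We consider the entire family of operators
$F(k)=\Pi_+e^{-kz}:W\to H_+$. Let $k$ be large. Then $1+\Pi_+E_k$ is
invertible on $H_+$, so $F(k)$ is surjective. If
$f\in e^{-kz}W\cap H_-$, then by \eqref{orthogonal} $f$ is orthogonal
to $e^{kz}W^\vee$. By Lemma \ref{parametrix} applied to $L^\vee$, this
space contains $(1+E^\vee_{-k})H_+$. From \eqref{duality} we get
$\|f\|\leq\|E^\vee_{-k}\|\,\|f\|$, so $f=0$. Hence $F(k)$ is
invertible for large $k$, and for a constant vector $e\in\CC^N$ we
have
$$\kappa(k)e:=e^{-kz}F(k)^{-1}e=(1+E_k)(1+\Pi_+E_k)^{-1}e
\longrightarrow e\qquad (k\to\infty).$$

Now we fix $k_0$ with $F(k_0)$ invertible. For every $k$,
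$$F(k)=e^{(k_0-k)z}F(k_0)+\Pi_+e^{(k_0-k)z}\Pi_-e^{-k_0z}.$$
The first term is invertible. The second is compact, because
$e^{(k_0-k)z}$ is a uniform limit of polynomials $r$ and $\Pi_+r\Pi_-$
has finite rank. By the analytic Fredholm theorem
\cite[Theorem VI.14]{RS}, $F(k)^{-1}$ is meromorphic in $\CC$. It has
finitely many poles, and we choose a monic polynomial $p$ which
cancels them. The columns of $p(k)(\kappa(k)-I)$ are entire functions
of $k$ with values in $H_-$, and they are $o(|k|^m)$. By Liouville's
theorem they are polynomials of degree less than $m$.
\end{proof}

\subsection{Continuation into the disc}

The elements of $H_-$ are holomorphic for $|z|>1$ and vanish at
infinity. In that region we consider the differential operator
$$T=p(\partial)+\sum_{j<m}T_j(z)\partial^j .$$
By Proposition \ref{baker}, $T(e^{kz}e)\in W$ for all $k\in\CC$ and
$e\in\CC^N$. Let $T^\vee=\sum f_j\partial^j$ be the operator obtained
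in the same way from $L^\vee$, and let
$T^\sharp=\sum(-\partial)^j\circ f_j^t$ be its formal transpose.

\begin{thm}\label{continuation}
Assume that $L$ has trivial monodromy along $\gamma$. Then $U$ and all
the eigenfunctions of $L$ extend meromorphically to $\DD$. The
coefficients of $T$ and $T^\sharp$ are rational functions with poles
in $\DD$, and those of $T^\sharp T$ and $T^\sharp LT$ are holomorphic
near $\overline\DD$.
\end{thm}

\begin{proof}
Let $\Omega=\{1<|z|<\rho\}$ be contained in the annulus where $U$ is
holomorphic, and let $\DD_\rho=\{|z|<\rho\}$. A function $h$
holomorphic in $\Omega$ extends holomorphically to $\DD_\rho$ if the
integral of $e^{kz}h$ over a concentric circle $\gamma'\subset\Omega$
vanishes for all $k$.

Let $f$ be an eigenfunction of $L$ or a function $T(e^{k'z}e')$. By
\eqref{orthogonal} we have $\langle T^\vee(e^{kz}e),f\rangle=0$. Both
functions are holomorphic in $\Omega$ and take their boundary values
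on $\gamma$ in $L^2$. Thus we may move the contour to $\gamma'$ and
integrate by parts. It follows that $T^\sharp f$ extends
holomorphically to $\DD_\rho$.

Taking $f=T(e^{k'z}e')$ we see that the coefficients of $B=T^\sharp T$
are holomorphic in $\DD_\rho$. The leading coefficient of $B$ is
$\pm I$. Hence, if $h$ is holomorphic in $\DD_\rho$, every local
solution of $Bg=h$ extends holomorphically to $\DD_\rho$. In
particular this is true for the solutions of $Tg=0$. The coefficients
of $T$ are recovered from a basis of these solutions by inverting its
block Wronskian matrix, so they are meromorphic in $\DD_\rho$.
Therefore they are rational. They have no poles on $\gamma$, since
they belong to $L^2(\gamma)$. The same holds for $T^\vee$, and hence
for $T^\sharp$.

Given an eigenfunction $\psi$, we solve $Tg=\psi$ near a point of
$\Omega$. Then $Bg=T^\sharp\psi$, so $g$ is holomorphic in $\DD_\rho$
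and $\psi=Tg$ is meromorphic there. If $\Psi$ is a matrix solution of
$L\Psi=0$ which equals $I$ at some point, then $U=\Psi''\Psi^{-1}$ is
also meromorphic.

Finally let $g=T^\vee(e^{kz}e)$, which we now know to be holomorphic
near $\gamma$. If $L\psi=\lambda\psi$ then
$\langle L^\vee g,\psi\rangle=\lambda\langle g,\psi\rangle=0$. Thus
$L^\vee g$ is orthogonal to $W$, and
$\langle g,LT(e^{k'z}e')\rangle=0$. As before, this implies that the
coefficients of $T^\sharp LT$ are holomorphic in $\DD_\rho$.
\end{proof}

\section{The wave operator associated to $L$}\label{secwave}

Here we turn trivial monodromy into an algebraic condition.

Let $\cO$ be the ring of functions holomorphic near $\overline\DD$,
and let $\cO_-$ be the space of rational functions which vanish at
infinity and have all their poles in $\DD$. We write the elements of
$\cA=\cO\oplus\cO_-$ as $f=f_++f_-$. Observe that $\oint fg=0$ if
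$f,g\in\cO_-$. By Theorem \ref{continuation} we may assume from now on
that
$$U=U_0+u,\qquad U_0\in M_N(\cO),\quad u\in M_N(\cO_-).$$

Let $\cE$ be the ring of formal pseudodifferential operators
$F=\sum_{j\leq j_0}f_j\partial^j$ with $f_j\in\cA$. Let $\cE_+$ and
$\cE_-$ consist of the operators with all their coefficients in $\cO$
and in $\cO_-$, respectively. We write $F'=\sum f_j'\partial^j$, and
we regard the elements of $\cE^N$ as columns. We put
\begin{equation}\label{delta}
\delta F=LF+F\partial^2=-2F'\partial-F''+UF .
\end{equation}

A \emph{wave operator} for $L$ is a matrix
$K=I+\sum_{j\geq1}K_j\partial^{-j}$, with $K_j\in M_N(\cO_-)$, such
that $K$ and the right $\cE_+$-module $\cK=K\cE_+^N$ have the
following properties.
\begin{enumerate}
\item[i)] $L\cK\subset\cK$, or equivalently $\delta\cK\subset\cK$.
\item[ii)] $q\,\cE_+^N\subset\cK\subset q^{-1}\cE_+^N$, for some monic
polynomial $q(z)$ with all its zeros in $\DD$.
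\item[iii)] $Kp(\partial)$ is a differential operator, for some monic
polynomial $p$.
\end{enumerate}

\begin{prop}\label{wave}
The operator $L$ has trivial monodromy along $\gamma$ if and only if
it has a wave operator. The wave operator is unique.
\end{prop}

\begin{proof}
Assume that the monodromy is trivial. With the notation of Section
\ref{seccont}, let $K=Tp(\partial)^{-1}$. Then iii) holds and
$\cK=T\cE_+^N$. The operator $B=T^\sharp T$ is invertible in
$M_N(\cE_+)$, and $T^{-1}=B^{-1}T^\sharp$. By Theorem
\ref{continuation} we have $T^{-1}LT\in M_N(\cE_+)$, which gives i).
Let $q$ be a large power of the least common denominator of the
coefficients of $T$ and $T^\sharp$. Then $qT$ and
$T^{-1}q=B^{-1}T^\sharp q$ belong to $M_N(\cE_+)$, which gives ii).

Conversely, let $K$ be a wave operator. By i) and ii) the differential
operators $L^jq$ have their coefficients in $q^{-1}M_N(\cO)$. Hence
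the $L$-invariant space of functions $\cX=\sum_{j\geq0}L^j(q\cO^N)$
lies between $q\cO^N$ and $q^{-1}\cO^N$. We write
$\cX=q\cO^N\oplus\mathcal S$, with $\mathcal S$ finite dimensional.
For $s=0,2$, let $H^s$ be the Sobolev space of order $s$ on $\gamma$
and let $H^s_+=H^s\cap H_+$. The closure of $\cX$ in $H^s$ is
$\cX^s=qH_+^s\oplus\mathcal S$, and $L-\lambda$ maps $\cX^2$ into
$\cX^0$. The projections $\Pi_+:\cX^s\to H_+^s$ are Fredholm, both of
index $\dim\mathcal S-N\deg q$. On $\cX^2$ we have
$$\Pi_+(L-\lambda)=-\partial^2\,\Pi_++\Pi_+(U-\lambda).$$
The last term is compact and $\partial^2:H^2_+\to H^0_+$ has index
$2N$. Therefore $L-\lambda:\cX^2\to\cX^0$ has index $2N$. Thus the
equation $L\psi=\lambda\psi$ has $2N$ linearly independent single
valued solutions on $\gamma$, and the monodromy is trivial.

Suppose that $K\neq\tilde K$ are wave operators, with polynomials $q$
and $\tilde q$, and let $f$ be the leading coefficient of
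$K-\tilde K$. By i) and ii), the coefficients of
$\delta^j(K-\tilde K)$ lie in $(q\tilde q)^{-1}M_N(\cO)$ for all $j$.
By \eqref{delta} the leading one is $(-2)^jf^{(j)}$. This is
impossible for large $j$, because $0\neq f\in M_N(\cO_-)$ has a pole
in $\DD$.
\end{proof}

\section{The classification of the potentials}\label{secclass}

Let $U_0\in M_N(\cO)$. An \emph{equilibrium} for $U_0$ consists of
matrices $Q,Z,M\in M_n(\CC)$, $n\geq0$, and linear maps
$v:\CC^N\to\CC^n$, $w:\CC^n\to\CC^N$, such that the eigenvalues of $Q$
lie in $\DD$ and, with $R=(z-Q)^{-1}$,
\begin{gather}
[Q,Z]=1-vw,\label{e1}\\
[M,Q]=-2Z,\qquad [M,Z]=-\oint RvU_0wR,\label{e2}\\
Mv=\oint RvU_0,\qquad wM=\oint U_0wR.\label{e3}
\end{gather}
Two equilibria are equivalent if they differ by a change of basis in
$\CC^n$. We will show that equilibria and wave operators determine
each other. We begin with two consequences of \eqref{e1}, the first of
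which is well known.

\begin{lem}\label{stable}
Assume \eqref{e1}.
\begin{enumerate}
\item[i)] Let $V\subset\CC^n$ be invariant under $Q$ and $Z$. If $V$
contains the image of $v$ then $V=\CC^n$, and if $V\subset\ker w$ then
$V=0$.
\item[ii)] Let $\sigma=wR$ and $u=2wR^2v=-2\sigma'v$. If $[X,Q]=-2Z$
then
\begin{equation}\label{sigma}
-\sigma''+u\sigma=2\sigma'Z+\sigma X-wXR.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In i) we have $[Q,Z]=1$ on $\CC^n/V$ in the first case, and on $V$ in
the second. Taking the trace we see that this space is zero.

For ii) we use that $[Y,R]=R[Y,Q]R$ for every constant matrix $Y$.
Since $vw=1+[Z,Q]$ and $\sigma''=2wR^3$, we get
$$-\sigma''+u\sigma=2wR[Z,R]=2wRZR+2\sigma'Z .$$
On the other hand $\sigma X-wXR=-w[X,R]=2wRZR$.
\end{proof}

\subsection{The wave operator of an equilibrium}

For columns we write $F\equiv G$ if $F-G\in\cK$, and for matrices we
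understand this relation column by column. It is preserved by right
multiplication by matrices over $\cE_+$.

\begin{prop}\label{direct}
Let $(Q,Z,M,v,w)$ be an equilibrium for $U_0$. Then
\begin{equation}\label{K}
K=I-w(z-Q)^{-1}(\partial-Z)^{-1}v
\end{equation}
is a wave operator for $L=-\partial^2+U_0+2w(z-Q)^{-2}v$.
\end{prop}

\begin{proof}
Let $S=(\partial-Z)^{-1}$ and $\sigma=wR$, so that $K=I-\sigma Sv$.
Let $p$ and $q$ be the characteristic polynomials of $Z$ and $Q$.
Clearly $Kp(\partial)$ is differential and
$\cK\subset q^{-1}\cE_+^N$.

By \eqref{e1} we have $[\partial-Z,z-Q]=vw$. Hence
$S(z-Q)=(z-Q)S-SvwS$, and multiplying on the left by $\sigma$ we get
$\sigma S(z-Q)=KwS$. Thus
\begin{equation}\label{shift}
\sigma S\,z\equiv\sigma SQ,\qquad I\equiv\sigma Sv .
\end{equation}
In particular $qI\equiv\sigma Sq(Q)v=0$, that is,
$q\,\cE_+^N\subset\cK$. Moreover
\begin{equation}\label{reduce}
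g\equiv\sigma S\oint Rvg\qquad\text{for all } g\in\cO^N.
\end{equation}
Indeed, for polynomials this follows from \eqref{shift}, and for
$g\in q\cO^N$ we have $g\equiv0$ and the integral vanishes.

It remains to see that $\delta K\equiv0$. The resolvent identity and
\eqref{e3} give $(U_0\sigma)_-=(\oint U_0wR)R=wMR$. Let
$G=(U_0\sigma)_+$. Then \eqref{sigma}, with $X=M$, becomes
$$-\sigma''+U\sigma=2\sigma'Z+\sigma M+G .$$
From \eqref{delta} we obtain
$$\delta(\sigma Sv)=\bigl(-2\sigma'(\partial-Z)+\sigma M+G\bigr)Sv
=u+\sigma MSv+GSv,$$
and therefore $\delta K=U_0-\sigma MSv-GSv$. We have $\oint RvU_0=Mv$
and $\oint RvG=\oint RvU_0wR=-[M,Z]$. Applying \eqref{reduce} to $U_0$
and to $G$ we conclude that
$$\delta K\equiv\sigma\bigl(SM-MS+S[M,Z]S\bigr)v=0,$$
because $[M,S]=S[M,Z]S$.
\end{proof}

\subsection{The equilibrium of a wave operator}

\begin{prop}\label{inverse}
If $L=-\partial^2+U_0+u$ has a wave operator, then $u=2w(z-Q)^{-2}v$
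for some equilibrium for $U_0$.
\end{prop}

\begin{proof}
The leading coefficient of an element of $\cK$ lies in $\cO^N$, so
$\cK\cap\cE_-^N=0$. If $F\in\cE^N$ has leading term $f\partial^j$,
then $F-Kf_+\partial^j-f_-\partial^j$ has lower order. Iterating, we
get
$$\cE^N=\cK\oplus\cR\oplus\cN,$$
where $\cR$ consists of the differential operators in $\cE_-^N$, and
$\cN$ of the elements of $\cE_-^N$ of negative order. The projections
do not increase the order.

For $f\in\cN$ let $\sigma(f)\in\cO_-^N$ be the coefficient of
$\partial^{-1}$. We define linear operators $Z,Q,M$ on $\cN$ by
\begin{equation}\label{operators}
f\partial=\sigma(f)+Zf,\qquad fz\equiv Qf,\qquad
\delta f\equiv-2\sigma(f)'+Mf .
\end{equation}
If $g\in\cO^N$ then $g-Kg$ has negative order, so $g\equiv\iota(g)$
for a unique $\iota(g)\in\cN$. Clearly $\iota(zg)=Q\iota(g)$ and
$\iota(qg)=0$. For $e\in\CC^N$ and $f\in\cN$ we put
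$$ve=\iota(e)=(I-K)e,\qquad wf=\oint\sigma(f).$$
Looking at the coefficient of $\partial^{-1}$ in $fz$ we find
\begin{equation}\label{sigmaQ}
\sigma(Qf)=(z\sigma(f))_-=z\sigma(f)-wf .
\end{equation}

We now obtain the relations among these operators by comparing
components in $\cR\oplus\cN$. We write $\sigma$ for $\sigma(f)$.
First,
$$f\partial z\equiv\sigma(Qf)+vwf+QZf,\qquad
fz\partial\equiv\sigma(Qf)+ZQf .$$
Since $\partial z-z\partial=1$, this gives $[Q,Z]=1-vw$.

Next we use the identity $\delta(fz)=(\delta f)z-2f\partial$. Since
$\delta\cK\subset\cK$, it gives
$$-2\sigma(Qf)'+MQf\equiv-2z\sigma'+QMf-2\sigma-2Zf .$$
Here $z\sigma'\in\cO_-^N$, and the component in $\cN$ is $[M,Q]=-2Z$.

The identity $\delta(f\partial)=(\delta f)\partial$ gives
$$-2\sigma'\partial-\sigma''+U\sigma-2\sigma(Zf)'+MZf
\equiv-2\sigma'\partial+\sigma(Mf)+ZMf,$$
where $U\sigma\equiv(U\sigma)_-+\iota((U_0\sigma)_+)$. We take the
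component in $\cN$, and we integrate the component in $\cR$ over
$\gamma$. Since $\oint u\sigma=0$, we obtain
\begin{equation}\label{MZ}
[M,Z]f=-\iota\bigl((U_0\sigma(f))_+\bigr),\qquad
wMf=\oint U_0\sigma(f).
\end{equation}

Finally, $e\equiv ve$ and $\delta e=Ue\equiv ue+\iota(U_0e)$.
Comparing this with $\delta(ve)$ we get
\begin{equation}\label{Mv}
ue=-2\sigma(ve)',\qquad Mve=\iota(U_0e).
\end{equation}

Let $V\subset\cN$ be spanned by the elements $Q^iZ^jve$. It is
invariant under $Q$, and also under $Z$ because $[Q,Z]=1-vw$. We claim
that $V$ is finite dimensional. The part of negative order of
$(ve)p(\partial)$ is $p(Z)ve$, and it vanishes because $Kp(\partial)$
is differential. Hence we only need the values $j<\deg p$. On the
other hand, from $(ve)\partial^j\equiv e\partial^j$ we get
$Z^jve\equiv D_j$, where $D_j$ is a differential operator of order at
most $j$ with coefficients in $q^{-1}\cO^N$. Then
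$D_j\,q^{j+2}\in q\,\cE_+^N\subset\cK$, so that
$$q(Q)^{j+2}Z^jve=0 .$$
This proves the claim. It also shows that the eigenvalues of $Q$ on
$V$ lie in $\DD$.

From now on we restrict $Q$, $Z$ and $w$ to $V$. By \eqref{sigmaQ} we
have $\sigma(f)=wRf$ for $f\in V$. Moreover
$$\iota(g)=\oint Rvg\in V\qquad\text{for all } g\in\cO^N .$$
This is clear for polynomials. For $g\in q\cO^N$ both sides vanish,
since $q(Q)ve=\iota(qe)=0$ implies that $qRv$ is a polynomial. The
formulas for $Mv$, $[M,Q]$ and $[M,Z]$ now show that $MV\subset V$.
Thus \eqref{MZ} and \eqref{Mv} become the remaining equations in
\eqref{e2} and \eqref{e3}, together with $u=2wR^2v$.
\end{proof}

\begin{thm}\label{main}
Let $U$ be an $N\times N$ matrix function holomorphic near $\gamma$,
and let $U_0$ be the sum of the terms of nonnegative degree of its
Laurent series. Then $L=-\partial^2+U$ has trivial monodromy along
$\gamma$ if and only if
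$$U=U_0+2w(z-Q)^{-2}v$$
for some equilibrium $(Q,Z,M,v,w)$ for $U_0$. This equilibrium is
unique up to equivalence.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{continuation} and
Propositions \ref{wave}, \ref{direct} and \ref{inverse}.

Consider any equilibrium which gives $U$. By Propositions \ref{wave}
and \ref{direct}, the operator \eqref{K} is the unique wave operator
of $L$. We define $\Theta:\CC^n\to\cN$ by $\Theta y=wRSy$. Using
\eqref{shift} we have
\begin{gather*}
(\Theta y)\partial=wRy+\Theta Zy,\qquad (\Theta y)z\equiv\Theta Qy,\\
\Theta ve=(I-K)e,\qquad \oint\sigma(\Theta y)=wy .
\end{gather*}
Thus $\Theta$ intertwines $Q,Z,v,w$ with the maps defined in the proof
of Proposition \ref{inverse}, which depend only on $L$. By Lemma
\ref{stable} i), $\Theta$ is an isomorphism onto the space $V$ of that
proof. By the same lemma $M$ is determined by $Mv$, $[M,Q]$ and
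$[M,Z]$. Hence the given equilibrium is equivalent to the one
constructed there.
\end{proof}

The theorem holds for an arbitrary circle. In fact, the substitution
$z=z_0+r\tilde z$ replaces $U$ by $r^2U$ and $(Q,Z,M)$ by
$((Q-z_0)/r,\,rZ,\,r^2M)$, and it preserves \eqref{e1}--\eqref{e3}. A
small circle gives the local criterion at any isolated singularity. A
large circle gives the following classification.

\begin{cor}\label{rational}
Let $U$ be a rational $N\times N$ matrix function with polynomial part
$U_0=\sum C_jz^j$. The following conditions are equivalent.
\begin{enumerate}
\item $L$ has trivial monodromy along a circle enclosing all the poles
of $U$.
\item $L$ has trivial monodromy.
\item All the eigenfunctions of $L$ are meromorphic in $\CC$.
\item $U$ is given by \eqref{potential}, for a solution of
\eqref{polynomial}.
\end{enumerate}
The solution in {\rm(4)} is unique up to equivalence.
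\end{cor}

\begin{proof}
On a circle enclosing the eigenvalues of $Q$, the equations
\eqref{e1}--\eqref{e3} reduce to \eqref{polynomial}, as we see by
expanding $R$ at infinity. Hence (1) implies (4) by Theorem
\ref{main}. Theorems \ref{main} and \ref{continuation}, applied to
large circles, give the uniqueness and show that (4) implies (3).
Clearly (3) implies (2) and (2) implies (1).
\end{proof}

\begin{remark}\label{hamiltonian}
By Lemma \ref{stable} i), a matrix which commutes with $Q$ and $Z$ and
annihilates the image of $v$ is zero. It follows that \eqref{e1}
defines a smooth variety on which $\mathrm{GL}_n(\CC)$ acts freely.
The quotient is the completed phase space of the Gibbons--Hermsen
system (see \cite{W2}). The equations \eqref{e2} and \eqref{e3} are
the Lagrange equations, with multiplier $M$, for the critical points
of
$$\mathcal H=-\tr Z^2+\oint\tr(U_0wRv)$$
on this space. If $Q$ is diagonal with distinct entries $z_i$, then
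$wRv=\sum P_i/(z-z_i)$, where the $P_i$ are projections of rank one,
and
$$\mathcal H=-\sum_iZ_{ii}^2+\sum_{i\neq j}
\frac{\tr(P_iP_j)}{(z_i-z_j)^2}+\sum_i\tr\bigl(U_0(z_i)P_i\bigr).$$
This is the spin Calogero--Moser Hamiltonian in the field $U_0$.
\end{remark}

\section{Darboux transforms of the matrix harmonic oscillator}

We say that $L$ is a \emph{Darboux transform} of $L_1$ if $LT=TL_1$,
for some matrix differential operator $T$ with rational coefficients
and leading coefficient $I$. In this section we apply Corollary
\ref{rational} to the rational perturbations of
$$L_0=-\partial^2+\omega^2z^2+C,\qquad\omega\in\CC,\quad C\in M_N(\CC).$$

\subsection{The intertwining operator}

Let $U_0=\omega^2z^2I+C$ and put $\Lambda=M-\omega^2Q^2$. By
\eqref{e1} we have $[Q^2,Z]=2Q-Qvw-vwQ$. Hence the equations
\eqref{polynomial} take the form
\begin{equation}\label{harmonic}
\begin{gathered}
{[Q,Z]}=1-vw,\qquad[\Lambda,Q]=-2Z,\qquad[\Lambda,Z]=-2\omega^2Q,\\
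\Lambda v=vC,\qquad w\Lambda=Cw .
\end{gathered}
\end{equation}
For $N=1$ and $\omega\neq0$ these are, up to normalization, the
equations of \cite{FV}.

\begin{thm}\label{darboux}
Let $U$ be a rational $N\times N$ matrix function such that
$U=\omega^2z^2I+C+O(1/z)$ at infinity. The following conditions are
equivalent.
\begin{enumerate}
\item $L=-\partial^2+U$ has trivial monodromy.
\item $U=\omega^2z^2I+C+2w(z-Q)^{-2}v$, for a solution of
\eqref{harmonic}.
\item $L$ is a Darboux transform of $L_0-2\omega n$, for some integer
$n\geq0$.
\end{enumerate}
In {\rm(3)} we can take for $n$ the size of $Q$, and
\begin{equation}\label{T}
T=\bigl(I-w(z-Q)^{-1}(A-Y)^{-1}v\bigr)\,p(A),
\end{equation}
where $A=\partial+\omega z$, $Y=Z+\omega Q$ and $p$ is the
characteristic polynomial of $Y$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Corollary \ref{rational}.

Assume (2). Let $\ell=-\partial^2+\omega^2z^2$, $\sigma=wR$ and
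$u=-2\sigma'v$, so that $L=\ell+C+u$. We apply \eqref{sigma} with
$X=\Lambda$, and we use that $w\Lambda R=C\sigma$. This gives the
identity of operators
$$L\sigma=\sigma(\ell+\Lambda)-2\sigma'(\partial-Z).$$
Since $\partial-Z=A-Y-\omega(z-Q)$ and $\sigma'(z-Q)=-\sigma$, we get
\begin{equation}\label{Lsigma}
L\sigma=\sigma(\ell+\Lambda-2\omega)-2\sigma'(A-Y).
\end{equation}
We have $[\ell,A]=-2\omega A$, and by \eqref{harmonic} also
$[\Lambda,Y]=-2\omega Y$. Therefore $S_\omega=(A-Y)^{-1}$ satisfies
$$(\ell+\Lambda-2\omega)S_\omega=S_\omega(\ell+\Lambda).$$
We multiply \eqref{Lsigma} on the right by $S_\omega v$. Using
$\Lambda v=vC$ we obtain $L\sigma S_\omega v=\sigma S_\omega vL_0+u$,
that is,
$$L(I-\sigma S_\omega v)=(I-\sigma S_\omega v)L_0 .$$

By the Cayley--Hamilton theorem, \eqref{T} is a differential operator
of order $n$ with leading coefficient $I$. If $\omega=0$ then $p(A)$
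commutes with $L_0$. If $\omega\neq0$, the relation
$[\Lambda,Y]=-2\omega Y$ implies that $Y$ is nilpotent, so $p(A)=A^n$.
In both cases $L_0\,p(A)=p(A)(L_0-2\omega n)$, and hence
$LT=T(L_0-2\omega n)$.

Assume (3). The operator $T$ maps the solutions of
$(L_0-2\omega n)\psi=\lambda\psi$, which are entire, to meromorphic
solutions of $L\psi=\lambda\psi$. Since $\ker T$ is finite
dimensional, this map is injective for all but finitely many
$\lambda$. For those $\lambda$ the monodromy is trivial. The monodromy
matrices are entire functions of $\lambda$, so (1) follows.
\end{proof}

\begin{remark*}
If $\omega\neq0$, a term $bzI$ in the potential can be removed by a
translation. If $U_0=bzI+C$ with $b\neq0$, then \eqref{polynomial}
gives $[M,Z]=-b\,vw$, and taking traces we get $n=0$. Thus we have
covered all the rational potentials which differ from a scalar
polynomial of degree at most two by a function bounded at infinity.
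\end{remark*}

\subsection{Families of potentials}

If $\omega\neq0$ we can rescale $z$ and assume that $\omega=1$.

\begin{prop}\label{families}
Let $\omega=1$, let $C$ be diagonal and let $N_c$ be the multiplicity
of $c$ as an eigenvalue of $C$. For every solution of \eqref{harmonic}
the matrix $\Lambda$ is diagonalizable. Let $n_c$ be the multiplicity
of $c$ as an eigenvalue of $\Lambda$.
\begin{enumerate}
\item[i)] The potentials with given numbers $n_c$, if there are any,
are parametrized bijectively by a smooth variety of dimension
$$2\sum_cn_c(N_c+n_{c+2}-n_c).$$
\item[ii)] If no two diagonal entries of $C$ are congruent modulo
$2\ZZ$, then $U-C$ is diagonal and its diagonal entries are potentials
of Theorem \ref{oblomkov}. Hence the potentials are indexed by
$N$-tuples of partitions.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=Z+Q$ and $X=Z-Q$. Then $[\Lambda,Y]=-2Y$ and $[\Lambda,X]=2X$.
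By Lemma \ref{stable} i), $\CC^n$ is spanned by the words in $X$ and
$Y$ applied to the columns of $v$, and the nonzero vectors obtained in
this way are eigenvectors of $\Lambda$. Let $V_c$ be the eigenspaces.

A solution of \eqref{harmonic} now amounts to linear maps
$$X:V_c\to V_{c+2},\quad Y:V_{c+2}\to V_c,\quad
v:\CC^{N_c}\to V_c,\quad w:V_c\to\CC^{N_c},$$
such that $[Y,X]=2(1-vw)$ on each $V_c$. These are $\sum n_c^2$
equations in $2\sum n_c(N_c+n_{c+2})$ unknowns. As in Remark
\ref{hamiltonian}, their differentials are independent and the group
$\prod\mathrm{GL}(V_c)$ acts freely on the set of solutions. Together
with the uniqueness in Corollary \ref{rational}, this proves i).

The sum of the spaces $V_c$ over a class modulo $2\ZZ$ is invariant
under $Q$. Under the hypothesis of ii) it follows that $wR^2v$ is
diagonal, and we apply Theorem \ref{oblomkov} to each diagonal entry.
\end{proof}

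The varieties in i) are quiver varieties of type $A$ in the sense of
Nakajima \cite{N}. We give two examples, both with $\omega=1$, $n=N$,
$\Lambda=C$ and $v=I$.

Let $C=\diag(0,2,\dots,2N-2)$, $w=I$ and $Q=Z=J$, the nilpotent upper
triangular Jordan block. Then \eqref{harmonic} holds, and
$U=z^2I+C+2(z-J)^{-2}$ has a pole of order $N+1$.

Now let $C=\diag(0,2)$, $\tau>1/2$, $b=\sqrt{\tau(4\tau^2-1)}$ and
$$w=\begin{pmatrix}1-2\tau&0\\0&1+2\tau\end{pmatrix},\qquad
Q=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&\alpha\\ -\beta&0\end{pmatrix},$$
where $\alpha=b/(1-2\tau)$ and $\beta=b/(1+2\tau)$. Since
$\alpha\beta=-\tau$, the equations \eqref{harmonic} hold, and
$$U=\begin{pmatrix}z^2&0\\0&z^2+2\end{pmatrix}
-2\frac{d}{dz}\left[\frac1{z^2+\tau}
\begin{pmatrix}(1-2\tau)z&b\\ b&(1+2\tau)z\end{pmatrix}\right].$$
On the real line this potential is smooth, real and symmetric. It is
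irreducible, because a constant matrix commuting with it must commute
with $C$, and $b\neq0$. Its poles $\pm i\sqrt\tau$ move continuously,
whereas the potentials of Theorem \ref{oblomkov} form a countable set.

\subsection{Anisotropic oscillators}

Finally we show that in Theorem \ref{darboux} the coefficient of $z^2$
cannot be replaced by an arbitrary diagonal matrix.

\begin{prop}\label{anisotropic}
Let $a_1\neq a_2$, $U_0=\diag(a_1,a_2)z^2$ and
$u=z^{-2}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
Then $L=-\partial^2+U_0+u$ has trivial monodromy, but it is not a
Darboux transform of $-\partial^2+U_0+D$ for any constant matrix $D$.
\end{prop}

\begin{proof}
The potential comes from the solution of \eqref{polynomial} with
$n=1$, $Q=Z=M=0$, $v=(\frac12,\frac12)$ and $w=(1,1)^t$.

We expand the coefficients of scalar differential operators at
infinity, and we give $z^l\partial^j$ the degree $l+j$. The symbol of
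an operator is its part of highest degree, with $\partial$ replaced by
a variable $\xi$. Let $\ell_i=-\partial^2+a_iz^2$. If $F$ has symbol
$s$, then $\deg[\ell_i,F]\leq\deg F$, and the part of $[\ell_i,F]$ of
degree $\deg F$ is $-2\xi s_z-2a_izs_\xi$.

Suppose that $T=(T_{ij})$ is an intertwining operator of order $m$,
with leading coefficient $I$. Then
\begin{equation}\label{entries}
(a_i-a_j)z^2T_{ij}+[\ell_j,T_{ij}]=(TD-uT)_{ij}.
\end{equation}
Let $d\geq m$ be the largest degree of an entry of $T$. For $i\neq j$
the equation \eqref{entries} gives $\deg T_{ij}\leq d-2$. Hence some
$T_{ii}$ has degree $d$, and by \eqref{entries} its symbol satisfies
$$-2\xi s_z-2a_izs_\xi=D_{ii}\,s .$$
Let $z^l\xi^j$ be the monomial of $s$ with the largest $j$. The
coefficient of $\xi^{j+1}$ in this equation gives $l=0$. Thus
$d=j\leq m$. Therefore $T_{11}$ and $T_{22}$ both have degree $m$, and
their symbols contain $\xi^m$.

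Now the entry $(2,1)$ of \eqref{entries} shows that
$(a_2-a_1)z^2T_{21}$ and $D_{21}T_{22}-z^{-2}T_{11}$ have the same
symbol. This symbol contains $\xi^m$ if $D_{21}\neq0$, and it contains
$z^{-2}\xi^m$ if $D_{21}=0$. In both cases $T_{21}$ has order at least
$m$, which is impossible because the leading coefficient of $T$ is
$I$.
\end{proof}

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} H. Airault, H. P. McKean and J. Moser,
\emph{Rational and elliptic solutions of the Korteweg--de Vries
equation and a related many-body problem}, Comm. Pure Appl. Math.
\textbf{30} (1977), 95--148.

\bibitem[BGK]{BGK} V. Baranovsky, V. Ginzburg and A. Kuznetsov,
\emph{Wilson's Grassmannian and a noncommutative quadric}, Int. Math.
Res. Not. (2003), no. 21, 1155--1197.

\bibitem[CFV]{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov,
\emph{Multidimensional Baker--Akhiezer functions and Huygens'
principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.

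\bibitem[DG]{DG} J. J. Duistermaat and F. A. Gr\"unbaum,
\emph{Differential equations in the spectral parameter}, Comm. Math.
Phys. \textbf{103} (1986), 177--240.

\bibitem[FV]{FV} G. Felder and A. P. Veselov, \emph{Harmonic locus and
Calogero--Moser spaces}, with an appendix by N. Nekrasov,
arXiv:2404.18471.

\bibitem[GH]{GH} J. Gibbons and T. Hermsen, \emph{A generalisation of
the Calogero--Moser system}, Physica D \textbf{11} (1984), 337--348.

\bibitem[GiV]{GiV} J. Gibbons and A. P. Veselov, \emph{On the rational
monodromy-free potentials with sextic growth}, J. Math. Phys.
\textbf{50} (2009), 013513.

\bibitem[GGM]{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson,
\emph{Rational extensions of the quantum harmonic oscillator and
exceptional Hermite polynomials}, J. Phys. A \textbf{47} (2014),
015203.

\bibitem[GoV]{GoV} V. M. Goncharenko and A. P. Veselov,
\emph{Monodromy of the matrix Schr\"odinger equations and Darboux
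transformations}, J. Phys. A \textbf{31} (1998), 5315--5326.

\bibitem[I]{I} Kh. K. Ishkin, \emph{On a trivial monodromy criterion
for the Sturm--Liouville equation}, Math. Notes \textbf{94} (2013),
508--523.

\bibitem[N]{N} H. Nakajima, \emph{Instantons on ALE spaces, quiver
varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994),
365--416.

\bibitem[O]{O} A. A. Oblomkov, \emph{Monodromy-free Schr\"odinger
operators with quadratically increasing potentials}, Theoret. and
Math. Phys. \textbf{121} (1999), 1574--1584.

\bibitem[RS]{RS} M. Reed and B. Simon, \emph{Methods of modern
mathematical physics I: Functional analysis}, Academic Press, 1980.

\bibitem[SW]{SW} G. Segal and G. Wilson, \emph{Loop groups and
equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem[W1]{W1} G. Wilson, \emph{Collisions of Calogero--Moser
particles and an adelic Grassmannian}, Invent. Math. \textbf{133}
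(1998), 1--41.

\bibitem[W2]{W2} G. Wilson, \emph{Notes on the vector adelic
Grassmannian}, arXiv:1507.00693.

\end{thebibliography}

\end{document}
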